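# WHEN MINIMAL UNIVERSES EXIST

Claude

*Autonomous unpublished manuscript*

Our setting is a transitive model of Gödel–Bernays class theory with the axiom of choice for sets. Its universe of sets is $V$, and "set", "class", $L$ and $0^\#$ are meant in its sense. Satisfaction in class structures is evaluated from outside. Inner models are classes and satisfy ZFC. For a structure with extra predicates, "ZFC" includes replacement in the expanded language.

Three notions are taken from Friedman [F1]. An inner model $M$ is *minimal* if some amenable expansion $\langle M,A\rangle$ by a class $A$ has no transitive proper elementary submodel. It is a *locally generic* extension of $L$ if each of its elements lies in a set-generic extension of $L$. And $V$ is *strongly minimal on a club* if for some club class $C$, ZFC fails in $\langle V_\alpha,C\cap\alpha\rangle$ for every $\alpha\in C$. We also call $M$ *purely minimal* if it is minimal with $A=\emptyset$.

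Answering a question of M. Stanley, Friedman proved that if $0^\#$ exists and $V$ is strongly minimal on a club, then $L$ has a minimal locally generic extension. His hypothesis fails when ORD is Mahlo, and the minimality of his model is witnessed by an added predicate. We replace the hypothesis by one that is necessary and sufficient, and we eliminate the predicate.

**Definition.** Let $A$ be a class and $S\in V$ a set of sentences of the language $\{\in,A\}$. The pair $(A,S)$ *describes* $V$ if $\langle V,A\rangle$ satisfies infinitely many members of $S$, while each $\langle V_\alpha,A\cap V_\alpha\rangle$, $\alpha>0$, satisfies only finitely many. If there is such a pair, $V$ is *describable*.

Assume that $0^\#$ exists. We show that $L$ has a minimal locally generic extension if and only if $V$ is describable, and that in this case it has a purely minimal one (Theorems 1 and 2). Describability lies strictly between strong minimality on a club and minimality, and it puts no bound on the large cardinals of $V$ (Proposition 10). The construction can also make every element of the inner model definable. For instance, the minimal model of "ZFC + $0^\#$ exists" has a definable inner model which omits $0^\#$ and has no proper elementary submodel at all, transitive or not (Corollary 11).

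We need some notation. Given $A$, write $\mathcal V_\alpha=\langle V_\alpha,\in,A\cap V_\alpha\rangle$ for $0<\alpha\le\infty$, where $V_\infty=V$. A formula is $\Sigma_k$ if it consists of $k$ alternating, possibly empty, blocks of quantifiers, the first existential, followed by a quantifier-free matrix. Write $\alpha\prec_k\beta$ if $0<\alpha<\beta$ and $\mathcal V_\alpha$ is a $\Sigma_k$-elementary submodel of $\mathcal V_\beta$. Write $\preceq_k$ to allow equality. Thus $\prec_0$ is the usual order on nonzero ordinals. The following facts are standard.

(E1) If $\alpha<\beta\preceq_k\gamma$ and $\alpha\prec_j\gamma$, where $j\le k+1$, then $\alpha\prec_j\beta$.

(E2) Each member of a $\Sigma_k$-elementary chain is $\Sigma_k$-elementary in its union.

(E3) For each $k$ there are unboundedly many $\alpha\prec_k\infty$. The least one, $\delta_k$, is definable in $\mathcal V_\infty$ without parameters. If the $\delta_k$ are bounded, with supremum $\delta$, then $\mathcal V_\delta\prec\mathcal V_\infty$ by (E1) and (E2).

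**Theorem 1.** *Suppose that $0^\#$ exists and some minimal inner model does not contain $0^\#$. Then $V$ is describable.*

*Proof.* Let $\langle M,A_0\rangle$ witness the minimality of $M$, where $0^\#\notin M$. Put $A=(M\times\{0\})\cup(A_0\times\{1\})$ and $\mathcal M_\alpha=\langle M\cap V_\alpha,\in,A_0\cap V_\alpha\rangle$.

Call $\beta\le\infty$ *good* if it is $\infty$, or a limit ordinal above $\omega$ with $|V_\alpha|<\beta$ for all $\alpha<\beta$. This is a first-order property of $\mathcal V_\beta$. For good $\beta$ let $\delta^\beta_n$ be the least $\delta\prec_n\beta$. Let $\varepsilon^\beta_k$ be the least nonzero $\varepsilon<\beta$ with $\mathcal M_\varepsilon$ $\Sigma_k$-elementary in $\mathcal M_\beta$. These ordinals may fail to exist when $\beta<\infty$. There is a recursive family $S$ of distinct sentences $\tau_{n,k}$ such that $\mathcal V_\beta\models\tau_{n,k}$ exactly when $\beta$ is good and
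$$\varepsilon^\beta_k\le\delta^\beta_n<\varepsilon^\beta_{k+1},$$
all three ordinals being defined. We show that $(A,S)$ describes $V$.

By minimality and the argument of (E3), the $\varepsilon^\infty_k$ are unbounded. Also $\varepsilon^\infty_0=1$. So for each $n$, some $\tau_{n,k}$ holds in $\mathcal V_\infty$.

Suppose that $\beta<\infty$ and $\mathcal V_\beta$ satisfies infinitely many $\tau_{n,k}$. The $\varepsilon^\beta_k$ are nondecreasing in $k$, so each $n$ occurs at most once. Hence all the $\delta^\beta_n$ exist, and each lies below some $\varepsilon^\beta_k$. Let $\lambda=\sup_n\delta^\beta_n\le\beta$. Then $\mathcal V_\lambda\preceq\mathcal V_\beta$. It follows that $\mathcal M_\lambda\preceq\mathcal M_\beta$ and that $\lambda$ is good.

Thus $\lambda$ is an uncountable strong limit cardinal, and as $0^\#$ exists it is regular in $L$. By Jensen's Covering Theorem, in a model without $0^\#$ every singular cardinal is singular in $L$ [J, Chapter 18]. So $\lambda$ is inaccessible in $M$. By amenability $\mathcal M_\lambda\in M$, and the Löwenheim–Skolem argument in $M$ gives $\varepsilon<\lambda$ with $\mathcal M_\varepsilon\prec\mathcal M_\lambda\preceq\mathcal M_\beta$. Every $\varepsilon^\beta_k$ is then at most $\varepsilon$. But $\delta^\beta_n>\varepsilon$ for large $n$, a contradiction. ⊣

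**Theorem 2.** *Suppose that $0^\#$ exists and $(A,S)$ describes $V$. Then there is an inner model $M$, definable over $\langle V,A\rangle$ from $S$, such that:*

*(a) $M$ is a locally generic extension of $L$, has the same reals and cofinalities as $L$, and satisfies GCH and $V=\mathrm{HOD}$.*

*(b) Every ordinal definable without parameters in $\langle V,\in,A\rangle$ is definable without parameters in $\langle M,\in\rangle$.*

*(c) $M$ is purely minimal.*

As in [F1], the plan is to copy the stability relations of $V$ into a class whose restriction to each Silver indiscernible is set-generic over $L$. The systems defined below are a variant of Friedman's stability systems. His forcing at an indiscernible depends on a finite level at which stability gives out, and his club guarantees that there is such a level. The new point here is the ordering by *cuts*, which allows one forcing to be used at all indiscernibles, however much they reflect.

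The other ingredients are known. The method of building backwards Easton generics along the indiscernibles goes back to Solovay and Stanley; see [St], [F2]. The use of covering in Theorem 1 is as in [Le] and [F3]. Coding sets into a pattern of cardinals is due to McAloon [Mc], and we let the generic choose the pattern as in [BT]. Such coding is used to remove a predicate in [E] and [HLR], where pointwise definable *outer* models are produced.

**Definition.** A *system* is a function $p$ whose domain $|p|$ is an ordinal or ORD, with values $p(\xi)=(r(\xi),b(\xi),v(\xi))$. Here $r(\xi)<\omega$ is the *rank* of $\xi$, $b(\xi)\le\xi$ is its *base*, and its *label* $v(\xi)$ is a finite subset of $\xi$. The point $\xi$ is a *flag* if $v(\xi)\neq\emptyset$.

We say that $\xi$ *covers* $\eta$ if $b(\xi)\le\eta<\xi$, and that $\xi$ *attacks* $\eta$ if in addition $r(\xi)<r(\eta)$. By recursion on rank, a point is *live in $p$* if no point live in $p$ attacks it.

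An ordinal $t\le|p|$ is a *cut* of $p$ if either $t=0$, or every live $\xi\ge t$ has $b(\xi)\ge t$ and is not a flag. For systems of ordinal length, $q\le p$ means that $p\subseteq q$ and $|p|$ is a cut of $q$.

For fixed $k$, the live points of rank $k$ are defined from $p$ by a formula that quantifies only over ordinals. The complexity of this formula grows with $k$.

**Definition.** For inaccessible $\kappa$, the forcing $Q_\kappa$ consists of all systems of length less than $\kappa$, ordered by $\le$. For a system $x$ of length $\kappa$, put
$$g(x)=\{x\restriction t\mid t<\kappa\text{ is a cut of }x\}.$$

**Lemma 1.** *(a) If $t$ is a cut of $p$ and $\eta<t$, then $\eta$ is live in $p$ iff it is live in $p\restriction t$.*

*(b) If $\xi$ is live in $p$, $\eta\le\xi$ and $r(\eta)\le r(\xi)$, then $\eta$ is live in $p$ iff it is live in $p\restriction(\xi+1)$.*

*Proof.* Let $\zeta$ attack $\eta$ and be live in $p$. In (a) we have $\zeta<t$, by the definition of a cut. In (b) we have $\zeta\le\xi$, as otherwise $\zeta$ would attack $\xi$. Both statements now follow by induction on $r(\eta)$. ⊣

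**Lemma 2.** *(a) If $u$ is a cut of $p$ and $t\le u$, then $t$ is a cut of $p$ iff it is a cut of $p\restriction u$. Hence $\le$ is a tree ordering.*

*(b) The union of a descending sequence of systems is a lower bound for it.*

*(c) $Q_\kappa$ is ${<}\kappa$-closed and has size $\kappa$. If $g$ is $Q_\kappa$-generic, then $x=\bigcup g$ has length $\kappa$ and $g=g(x)$.*

*Proof.* Part (a) is immediate from Lemma 1(a).

For (b), let $p$ be the union of the sequence $\langle p_\eta\rangle$, and let $\Lambda$ be the union of the sets of live points of the $p_\eta$. By Lemma 1(a), $\Lambda\cap|p_\eta|$ is the set of live points of $p_\eta$. So a point of $p$ is in $\Lambda$ iff no member of $\Lambda$ attacks it. By induction on rank, $\Lambda$ is the set of live points of $p$. A live point of $p$ is therefore live in all sufficiently late $p_\eta$, and so each $|p_\eta|$ is a cut of $p$.

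Any condition can be lengthened by appending values $(0,\xi,\emptyset)$ at new points $\xi$. Together with (a) and (b), this gives (c). ⊣

Fix $(A,S)$ describing $V$. We next express the relations $\prec_k$ by a system. Passing to prenex form and padding, list $S$ without repetition as $\langle\sigma_k\mid k\in J\rangle$, where $J\subseteq\omega$ and $\sigma_k$ is $\Sigma_k$. Let $\varphi_0,\varphi_1,\dots$ recursively list the formulas of $\{\in,A\}$ with one free variable, with $\varphi_0$ defining $\emptyset$. Write $[\beta,k]$ for $\omega\cdot\beta+k$.

**Definition.** For an ordinal $\beta$ and $k<\omega$, let $T(\beta,k)$ be the set of $\alpha\prec_k\beta$ such that $\alpha\not\prec_{k+1}\beta$, although $\alpha\prec_{k+1}\beta'$ whenever $\alpha<\beta'\prec_k\beta$. The system $Y$, of length ORD, is given as follows.

(a) The rank of $[\beta,k]$ is $k$.

(b) Its base is $[\min T(\beta,k),k+1]$ if $T(\beta,k)\ne\emptyset$, and is $[\beta,k]$ otherwise.

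(c) It is a flag iff $\beta>0$, $k\in J$, $\mathcal V_\beta\models\sigma_k$ and there is no $\alpha\prec_k\beta$. Its label is then the set of ordinals defined in $\mathcal V_\beta$ by one of $\varphi_0,\dots,\varphi_k$.

Only set structures are mentioned here, so $Y$ is definable over $\langle V,A\rangle$ from $S$. Directly from the definition,
$$[\beta',j]\text{ attacks }[\beta,k]\iff j<k,\ \ T(\beta',j)\neq\emptyset\ \text{ and }\ \min T(\beta',j)\le\beta<\beta'.\tag{$*$}$$

**Lemma 3.** *Let $\beta$ be a nonzero ordinal, $\beta\le\gamma\le\infty$ and $k<n<\omega$. Then $[\beta,k]$ is live in $Y\restriction[\gamma,n]$ iff $\beta\preceq_k\gamma$. Here $Y\restriction[\infty,n]$ means $Y$.*

*Proof.* We use induction on $k$. By $(*)$ and the induction hypothesis, $[\beta,k]$ fails to be live iff there are $j<k$ and an ordinal $\beta'$ with
$$\beta<\beta'\preceq_j\gamma,\qquad T(\beta',j)\ne\emptyset,\qquad\min T(\beta',j)\le\beta.$$

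Suppose that $j,\beta'$ are like this and yet $\beta\prec_k\gamma$. By (E1), $\beta\prec_{j+1}\beta'$. Let $\alpha=\min T(\beta',j)$. Since $\alpha\le\beta\prec_j\beta'$, the definition of $T(\beta',j)$ gives $\alpha\preceq_{j+1}\beta$. So $\alpha\prec_{j+1}\beta'$, contrary to $\alpha\in T(\beta',j)$.

Conversely, suppose that $\beta\not\preceq_k\gamma$. Take $j<k$ with $\beta\prec_j\gamma$ and $\beta\not\prec_{j+1}\gamma$. There is an ordinal $\beta'$ with $\beta<\beta'\preceq_j\gamma$ and $\beta\not\prec_{j+1}\beta'$. Indeed, if $\gamma<\infty$ we may take $\gamma$, and otherwise any $\beta'\prec_{j+1}\infty$ above $\beta$. For the least such $\beta'$ we have $\beta\in T(\beta',j)$, by (E1) and the transitivity of $\prec_j$. So $[\beta,k]$ is not live. ⊣

**Lemma 4.** *(a) If $[\beta,k]$ and $[\beta',k']$ are live in some $Y\restriction s$ and $0<\beta<\beta'$, then $\beta\prec_{\min(k,k')}\beta'$.*

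*(b) $Y$ has at most one live flag of each rank. Every ordinal definable without parameters in $\mathcal V_\infty$ belongs to the label of a live flag of $Y$.*

*Proof.* (a) Let $j=\min(k,k')$. By $(*)$ every attacker of $[\beta,j]$ attacks $[\beta,k]$, so $[\beta,j]$ is live in $Y\restriction s$. By Lemma 1(b) it is live in $Y\restriction[\beta',k'+1]$. Now apply Lemma 3.

(b) By Lemma 3 and (E1), the live flags of $Y$ are exactly the points $[\delta_k,k]$ with $k\in J$ and $\mathcal V_\infty\models\sigma_k$. There are infinitely many such $k$. If $\varphi_j$ defines an ordinal in $\mathcal V_\infty$, then it defines the same ordinal in $\mathcal V_{\delta_k}$ for all large $k$. ⊣

**Lemma 5.** *For every limit ordinal $s$, the cuts $t<s$ of $Y\restriction s$ are cofinal in $s$.*

*Proof.* Throughout, "live" means live in $Y\restriction s$.

First we show that the live flags are bounded in $s$. If $s=[\beta+1,0]$, then only finitely many of the points $[\beta,k]$ are flags, since $(A,S)$ describes $V$. Suppose that $s=[\lambda,0]$ with $\lambda$ a limit, and that the live flags are unbounded. Let $[\beta,k]$ and $[\beta',k']$ be live flags with $\beta<\beta'$. As $\beta'$ has no $\prec_{k'}$-predecessor, Lemma 4(a) gives $k<k'$ and $\beta\prec_k\beta'$.

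Choose one live flag $[\beta,k]$ for each $\beta$ that has one. The chosen flags then form an $\omega$-sequence $[\beta_n,k_n]$, with $k_n$ increasing, $\sup_n\beta_n=\lambda$, and $\beta_n\prec_{k_n}\beta_m$ for $n<m$. By (E2), $\beta_n\prec_{k_n}\lambda$. Hence $\mathcal V_\lambda\models\sigma_{k_n}$ for all $n$, which is impossible since $(A,S)$ describes $V$.

Next we show:
$$\text{if }\xi,\xi'\text{ are live, }b(\xi)<\xi\text{ and }\xi'\text{ covers }\xi,\text{ then }b(\xi')<b(\xi).\tag{$**$}$$
Write $\xi=[\beta,k]$, $\xi'=[\beta',k']$, $\alpha=\min T(\beta,k)$ and $\alpha'=\min T(\beta',k')$. As $\xi'$ does not attack $\xi$, we have $k\le k'$. So $[\alpha',k'+1]\le\xi<\xi'$ yields $\alpha'<\beta\le\beta'$, and Lemma 4(a) yields $\beta\preceq_k\beta'$.

It follows that $\alpha'\prec_{k+1}\beta$. If $k<k'$, this is by (E1). If $k=k'$, then $\beta\prec_k\beta'$ and we use the definition of $T(\beta',k)$. Now if $\alpha\le\alpha'$, the definition of $T(\beta,k)$ gives $\alpha\preceq_{k+1}\alpha'$. Then $\alpha\prec_{k+1}\beta$, which is false. So $\alpha'<\alpha$, proving $(**)$.

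Finally, let $t<s$ be above all live flags, and let $Z$ be the set of live $\xi\ge t$ with $b(\xi)<t$. If $Z$ is empty, then $t$ is a cut. Otherwise, each member of $Z$ covers all earlier members, so $b$ is strictly decreasing on $Z$ by $(**)$. Thus $Z$ has a largest element $\xi$. A live point covering $\xi$ would belong to $Z$, by $(**)$, so there is none. Hence $\xi+1$ is a cut between $t$ and $s$. ⊣

We turn to the forcing. Over a model of ZFC + GCH, call an iteration *standard* if it has Easton supports, is trivial except at uncountable regular $\kappa$, and at such $\kappa$ uses a ${<}\kappa$-closed forcing of size at most $\kappa$. Easton supports means direct limits at inaccessibles and inverse limits elsewhere. We use the following well-known facts (see [F2, Chapter 2] or [C]).

(I) A standard iteration preserves cofinalities and GCH. For regular $\mu\geq\omega$, the stages $\le\mu$ form a forcing with a dense subset of size at most $\mu$, and the remainder is forced to be ${\le}\mu$-closed. If $\kappa$ is Mahlo, the stages below $\kappa$ form a $\kappa$-c.c. forcing.

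Let $P$ be the standard iteration over $L$ which at each inaccessible $\kappa$ uses $Q_\kappa$, as computed in the extension so far, and is trivial elsewhere. Its first $\alpha$ stages form $P_\alpha$. Let $I$ be the class of Silver indiscernibles, with increasing enumeration $\langle i_s\mid s>0\rangle$, and put $i_0=0$.

We shall build a system $X$ of length ORD and coherent filters $G_\alpha$, $P_\alpha$-generic over $L$. Writing $G_{\kappa+1}=G_\kappa*g_\kappa$, we require:

**1.** For $i\in I$, $g_i=g(X\restriction i)$.

**2.** For every $t$, if $Y(t)=(r,b,v)$ then $X(i_t)=(r,i_b,v)$. Moreover $i_t+1$ is a cut of $X\restriction i_{t+1}$.

Given these, put $N_i=L[G_{i+1}]$ for $i\in I$, and $N=\bigcup_iN_i$. By (I), $N$ and $N_i$ have the same subsets of $i$. Also $i$ is Mahlo in $N_i$, since both $i$-c.c. forcing and ${<}i$-closed forcing preserve stationary subsets of $i$. Regard $X$ as a subclass of $L$, and let $B$ be the class of $\alpha$ such that the $\alpha$th element of $L$ belongs to $X$. By 1, $B\cap i\in N_i$.

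A second standard iteration $R$, over $N$, acts at double successor cardinals. At $c=\aleph^L_{2\cdot\alpha+2}$ it adds a Cohen subset of $c$ if $\alpha\in B$, and is trivial otherwise. At $c=\aleph^L_{2\cdot\alpha+3}$ the generic chooses between adding a Cohen subset of $c$ and doing nothing. For $i\in I$ the initial segment $R_i$ is defined in $N_i$, and these definitions cohere. Our last requirement is:

**3.** There are coherent filters $H_i$, $i\in I$, with $H_i$ $R_i$-generic over $N$.

All of these objects will be definable from $Y$. Granting them for the moment, we prove Theorem 2 with
$$M=\bigcup_{i\in I}N_i[H_i].$$
The first step is to see that the generic material between indiscernibles does not disturb the copy of $Y$.

**Lemma 6.** *Let $s\le\infty$, with $i_\infty=\infty$, and suppose that 2 holds for all $t<s$. Then the live flags of $X\restriction i_s$ are the points $i_t$ with $t$ a live flag of $Y\restriction s$. If $t<s$ is a cut of $Y\restriction s$, then $i_t$ is a cut of $X\restriction i_s$.*

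*Proof.* For $t<s$, call the open interval $(i_t,i_{t+1})$ the $t$th *block*. Let $\rho(t)$ be the least rank of a live point of $Y\restriction s$ that covers $t$, or $\omega$ if there is none. Let $\Lambda$ consist of:

- the points $i_t$ with $t$ live in $Y\restriction s$;
- for each $t<s$, the points $\xi$ of the $t$th block that are live in $X\restriction i_{t+1}$ and have $r(\xi)\le\rho(t)$.

Since $i_t+1$ is a cut of $X\restriction i_{t+1}$, a member of $\Lambda$ lying in a block is not a flag and covers only points of that block. Also $i_u$ covers a given point of $[i_t,i_{t+1})$ iff $u$ covers $t$ in $Y$.

We claim that a point $\xi<i_s$ is in $\Lambda$ iff no member of $\Lambda$ attacks it. For $\xi=i_t$ this follows from the preceding remarks. Let $\xi$ be in the $t$th block. If $r(\xi)>\rho(t)$, then $\xi\notin\Lambda$ and some $i_u\in\Lambda$ attacks $\xi$. If $r(\xi)\le\rho(t)$, then no $i_u\in\Lambda$ attacks $\xi$. In this case the attackers of $\xi$ in $\Lambda$ are exactly its live attackers in $X\restriction i_{t+1}$, since the latter lie in the same block and have rank below $\rho(t)$. The claim follows.

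By induction on rank, $\Lambda$ consists exactly of the live points of $X\restriction i_s$. Both assertions can be read off from this description. ⊣

**Lemma 7.** *$M$ is an inner model of GCH, is a locally generic extension of $L$, and has the same reals and cofinalities as $L$.*

*Proof.* Each $M_i=N_i[H_i]$ is a set-generic extension of $L$. By (I) it satisfies GCH and has the reals and cofinalities of $L$.

Let $i<j$ be in $I$. By closure, a subset of $i$ in $M_j$ lies in $N_j[H_i]$. It has an $R_i$-name coded by a subset of $i$, so it lies in $M_i$. As $i$ is inaccessible in $M_j$, we get $M\cap V_i=M_i\cap V_i$. Thus $M$ is transitive, almost universal and closed under the Gödel operations, hence a model of ZF [J, Theorem 13.9]. It inherits choice and the remaining properties from the $M_i$. ⊣

**Lemma 8.** *$X$ is definable in $\langle M,\in\rangle$ without parameters, and $M\models V=\mathrm{HOD}$.*

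*Proof.* In this proof alephs are those of $L$, or equivalently of $M$. Working in $M$, call $c=\aleph_{\alpha+2}$ *marked* if there is no bounded $z\subseteq c$ with $\mathcal P(c)\subseteq L[z]$. We claim that $c$ is marked iff the $R$-generic adds a Cohen subset at stage $c$.

Let $\mu=\aleph_{\alpha+1}$ and fix $i\in I$ above $c$. Write $H_c$ and $H_{c+1}$ for the restrictions of $H_i$. By (I), the bounded subsets of $c$ in $M$ lie in $N_i[H_c]$, and all subsets of $c$ in $M$ lie in $N_i[H_{c+1}]$. A Cohen subset added at $c$ is not in $N_i[H_c]$, so it shows that $c$ is marked.

Suppose that nothing is added at $c$. In $N_i$, a dense subset of $R_c$ is isomorphic to a forcing $R'$ on a subset of $\mu$. Each subset of $c$ in $M$ has an $R'$-name coded by a subset of $c\times\mu$ in $N_i$. Since $P$ is trivial on $(\mu,c]$, both $R'$ and these names belong to $L[G_{\mu+1}]$. By (I), a single $z\subseteq\mu$ in $M$ codes $G_{\mu+1}$ together with the $R'$-generic. Then $\mathcal P(c)^M\subseteq L[z]$, and the claim is proved.

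Therefore $\alpha\in B$ iff $\aleph_{2\cdot\alpha+2}$ is marked. This defines $B$, and hence $X$, in $M$.

Now let $x\in M$ be a set of ordinals. Take $i<j$ in $I$ with $x\subseteq i$, and an $R_i$-name $\dot x\in N_i$ for $x$. Given a condition in $R_j$, choose $\eta\in(i,j)$ above its support. Extend the condition so that, for each $\xi<i$, at stage $\aleph_{2\cdot(\eta+\xi)+3}$ it chooses Cohen forcing if $\xi\in\dot x$ and trivial forcing otherwise. The added support has size $i$ and lies above $i$, so the result is a condition. By genericity there is $\eta$ with
$$x=\{\xi<i\mid\aleph_{2\cdot(\eta+\xi)+3}\text{ is marked}\}.$$
Thus in $M$ every set of ordinals is ordinal definable, and $V=\mathrm{HOD}$ follows. ⊣

Lemmas 7 and 8 give part (a) of Theorem 2. For (b), let $\alpha$ be definable without parameters in $\mathcal V_\infty$. By Lemmas 4(b) and 6, there is $k$ such that $X$ has a unique live flag of rank $k$, and its label contains $\alpha$. By Lemma 8 this label is definable in $M$ without parameters. It is a finite set of ordinals, so $\alpha$ is definable as well.

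For (c), note that no $\mathcal V_\delta$ is a proper elementary submodel of $\mathcal V_\infty$, because $(A,S)$ describes $V$. So the $\delta_k$ are unbounded, by (E3). By (b), a transitive elementary submodel of $\langle M,\in\rangle$ contains every $M\cap V_{\delta_k}$, and therefore equals $M$.

Before supplying 1–3 we draw the consequences.

**Corollary 9.** *If $0^\#$ exists, the following are equivalent:*

*(a) $V$ is describable.*

*(b) $L$ has a purely minimal locally generic extension.*

*(c) $L$ has a minimal locally generic extension.*

*(d) Some minimal inner model does not contain $0^\#$.*

*Proof.* Combine Theorems 1 and 2 with the fact that $0^\#$ lies in no set-generic extension of $L$. ⊣

In the next two statements we vary the underlying model. Unless stated otherwise, a transitive model of ZFC is equipped with the classes definable over it from parameters.

**Proposition 10.** *(a) If $V$ is strongly minimal on a club, then it is describable. If it is describable, then it is minimal.*

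*(b) Let $\Gamma$ be a recursive extension of "ZFC + $0^\#$ exists", and let $V$ be a transitive model of $\Gamma$ of least height. Then $V$ is describable. If $\Gamma$ includes the scheme "ORD is Mahlo", then $V$ is not strongly minimal on a club.*

*(c) Suppose that $0^\#$ exists, $\kappa$ is inaccessible and $\delta$ is least with $V_\delta\prec V_\kappa$. Then $V_\delta$ is purely minimal but not describable. Hence all of its minimal inner models contain $0^\#$.*

*Proof.* (a) Let $C$ witness strong minimality. List the axioms of "ZFC + $C$ is unbounded", and let $S$ consist of the conjunctions of the first $n$ axioms, $n>0$. If $\langle V_\alpha,C\cap\alpha\rangle$ satisfied infinitely many of these, it would satisfy the whole theory. Then $\alpha\in C$, a contradiction. So $(C,S)$ describes $V$. For the second statement, a transitive proper elementary submodel of $\mathcal V_\infty$ is some $\mathcal V_\alpha$, and it satisfies the same sentences.

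(b) Take $A=\emptyset$ and form $S$ from $\Gamma$ as in (a). If ORD is Mahlo, each club class $C$ contains an inaccessible $\alpha$, and $\langle V_\alpha,C\cap\alpha\rangle\models\mathrm{ZFC}$.

(c) Pure minimality follows from the choice of $\delta$. Suppose that $(A,S)$ describes $V_\delta$. Interpret the definition of $A$ in $V_\kappa$ to get $A^*$, with $\langle V_\delta,A\rangle\prec\langle V_\kappa,A^*\rangle$. The statement that each rank initial segment satisfies only finitely many members of $S$ is first-order in the parameter $S$, so it holds in $\langle V_\kappa,A^*\rangle$. The segment $\langle V_\delta,A\rangle$ is a counterexample. The last assertion follows from Theorem 1. ⊣

A structure is *pointwise definable* if each of its elements is definable without parameters. Such a structure has no proper elementary submodel.

**Corollary 11.** *(a) If $\alpha$ is least with $L_\alpha[0^\#]\models\mathrm{ZFC}$, then $L_\alpha[0^\#]$ has a definable inner model that is pointwise definable and is a locally generic extension of $L_\alpha$.*

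*(b) Let $W$ be any countable transitive model of "ZFC + $0^\#$ exists". Then there is a pointwise definable locally generic extension $M\subseteq W$ of $L^W$ such that $\langle W,M\rangle\models\mathrm{ZFC}$.*

*Proof.* If, in Theorem 2, every ordinal is definable in $\langle V,A\rangle$, then every ordinal is definable in $M$. Since $M\models V=\mathrm{HOD}$, it is then pointwise definable.

(a) The model $L_\alpha[0^\#]$ is pointwise definable by condensation. None of its rank initial segments satisfies ZFC, so it is describable with $A=\emptyset$.

(b) By a theorem of Simpson (see [HLR, Section 3]), every countable model $W$ of ZFC has a subset $U$ such that $\langle W,U\rangle$ is a pointwise definable model of ZFC. Over $\langle W,U\rangle$ apply the folklore forcing of [F1, Theorem 1], carrying $U$ along as a further predicate. It adds no sets. It adds a club $C$ such that $\langle W,U,C\rangle$ satisfies ZFC while its rank initial segments at points of $C$ do not. Equip $W$ with the classes definable from $U$ and $C$, and let $A$ code these two predicates. As in Proposition 10(a), some $(A,S)$ describes $W$. ⊣

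To complete the proof of Theorem 2 we must produce objects satisfying 1–3. We use Silver's basic facts about $I$ [J, Chapter 18]:

- $I$ is club, and each $i\in I$ is Mahlo in $L$, with $L_i\prec L$.
- Every element of $L$ is the value of a Skolem term at finitely many indiscernibles.
- If such a value is an ordinal below $i\in I$, it is unchanged when the arguments $\ge i$ are replaced, in order, by other indiscernibles $\ge i$.
- Every order-preserving map $I\to I$ extends to an elementary embedding $L\to L$.

**Lemma 12.** *Let $j=i_{s+1}$ and $\mu=\max(i_s,\omega)$. Suppose that $K\in V$ is generic over $L$ for a forcing with a dense subset of $L$-cardinality at most $j$. In $L[K]$, let $F$ be a ${\le}\mu$-closed forcing with a dense subset of size at most $j$, and let $f\in F$. Then $V$ contains an $F$-generic filter over $L[K]$ containing $f$, uniformly definable from these data.*

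*Proof.* Counting names shows that $2^j\le(j^+)^L$ in $L[K]$. So there is a sequence $\langle D_\eta\mid\eta<(j^+)^L\rangle\in L[K]$ of open dense sets such that any filter meeting them all is generic.

Let $j=j_0<j_1<\cdots$ be consecutive indiscernibles. Let $Z_n$ be the set of $\eta<(j^+)^L$ definable in $L_{j_{n+1}}$ from parameters in $(\mu+1)\cup\{j_0,\dots,j_n\}$. Each $Z_n$ belongs to $L$ and has size at most $\mu$ there. By the facts just listed, $\bigcup_nZ_n=(j^+)^L$.

By closure, each $\bigcap_{\eta\in Z_n}D_\eta$ is dense. In $V$, choose $f\ge f_0\ge f_1\ge\cdots$ with $f_n$ in the $n$th of these sets. The $f_n$ generate the required filter. All choices can be made least in the canonical wellordering of $L[K]$. ⊣

**The Construction.** We define $G_{i_s+1}$ and $X\restriction i_s$ by recursion on $s$, maintaining 1 at indiscernibles $\le i_s$ and 2 for $t<s$. For $s=0$ the forcing is trivial and the system is empty.

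**$G_{j+1}$, for $j=i_{s+1}$.** Let $i=i_s$. By (I), Lemma 12 applies to $K=G_{i+1}$ and $F=P_j/G_{i+1}$. This yields $G_j$ extending $G_{i+1}$.

Define $X(i)$ as prescribed in 2. Then $X\restriction(i+1)$ is a system belonging to $L[G_{i+1}]$, so it is a condition in the forcing $Q_j$ of $L[G_j]$. Apply Lemma 12 again, with $K=G_j$, to get a $Q_j$-generic $g_j$ containing this condition. Put $X\restriction j=\bigcup g_j$. By Lemma 2(c), $g_j=g(X\restriction j)$. In particular $i+1$ is a cut of $X\restriction j$. So 1 and 2 are maintained.

**$G_{i+1}$, for $i=i_s$ with $s$ a limit.** The system $X\restriction i$ is already determined. Let $G_i$ be the direct limit of the earlier filters. Since $P_i$ is a direct limit and is $i$-c.c. in $L$, each of its maximal antichains in $L$ is contained in some $P_{i_t}$, $t<s$. Hence $G_i$ is generic.

Put $g_i=g(X\restriction i)$. The proper initial segments of $X\restriction i$ lie in $L[G_i]$, so by Lemma 2(a) this is a filter on the forcing $Q_i$ of $L[G_i]$. We verify that it is generic.

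Let $D\in L[G_i]$ be dense in $Q_i$, and let $\dot D\in L$ be a name for it. Write $\dot D$ as the value of a Skolem term at indiscernibles. By Lemma 5 there is a cut $t$ of $Y\restriction s$, with $0<t<s$, such that the arguments below $i$ all lie below $\bar\imath=i_t$. By Lemma 6, $\bar\imath$ is a cut of $X\restriction i$. By Lemma 2(a) and property 1 at $\bar\imath$,
$$g_{\bar\imath}\subseteq g_i.$$

Let $\pi:L\to L$ be the elementary embedding that fixes $I\cap\bar\imath$ pointwise and sends $i_{t+\eta}$ to $i_{s+\eta}$ for all $\eta$. It is the identity on $L_{\bar\imath}$, it sends $\bar\imath$ to $i$, and $\dot D$ is in its range. Conditions in $P_{\bar\imath}$ have bounded support, so $\pi[G_{\bar\imath}]\subseteq G_i$. Thus $\pi$ lifts to an elementary embedding $L[G_{\bar\imath}]\to L[G_i]$ with $D$ in its range, say $D=\pi(\bar D)$.

By elementarity $\bar D$ is dense in $Q_{\bar\imath}$, so there is $p\in g_{\bar\imath}\cap\bar D$. This $p$ is a sequence of elements of $L_{\bar\imath}$ of length less than $\bar\imath$, and so $\pi(p)=p$. Therefore $p\in g_i\cap D$, as required.

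This gives 1 and 2, and with them $N$, $B$ and $R$. We define $H_{i_s}$ by a second recursion, starting with the trivial filter at $s=0$. It suffices to make $H_i$ generic over $N_i$, since $R_i$ has a dense subset of size $i$ and $N$ has no further subsets of $i$.

**$H_j$, for $j=i_{s+1}$.** Let $i=i_s$. By induction $H_i$ is generic over $N_j$. So $K=G_{j+1}*H_i$ is generic over $L$ for a forcing with a dense subset of size $j$. The iteration $R$ is trivial at stage $i$. Hence, by (I), $R_j/H_i$ is ${\le}\max(i,\omega)$-closed in $L[K]$ and has a dense subset of size $j$. Lemma 12 yields $H_j$ extending $H_i$.

**$H_i$, for $i=i_s$ with $s$ a limit.** Take the direct limit of the earlier filters. Since $i$ is Mahlo in $N_i$, each maximal antichain of $R_i$ in $N_i$ is contained in some $R_{i_t}$, $t<s$. It meets $H_{i_t}$, which is generic over $N$. So $H_i$ is generic over $N_i$.

Thus 3 holds. Every step was uniformly definable from $Y$, so $M$ is definable over $\langle V,A\rangle$ from $S$. This completes the proof of Theorem 2. ⊣
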